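\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\mB}{\mathscr B}
\newcommand{\mP}{\mathscr P}
\newcommand{\PV}{\mathscr P_{\mathfrak V}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The Bargmann transform for arbitrary weights]
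{The Bargmann transform on modulation spaces with arbitrary weights,
with applications to completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition on a weight for the Bargmann
transform to be isometric and bijective from the associated scale of
modulation spaces of Gelfand-Shilov distributions to Lebesgue spaces of
entire functions. Neither growth nor regularity of the weight is assumed.
The condition is a subgaussian lower bound for certain hulls of the weight.
Under Gaussian bounds, which we show to be sharp, the same condition
characterizes completeness of the modulation spaces.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the weights $\omega$ for which the Bargmann
transform $\fV$ maps the modulation spaces $M(\omega,\mB)$ onto the weighted
spaces $A(\omega,\mB)$ of entire functions. Here $\mB$ runs through the mixed
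Lebesgue spaces with exponents in $(0,\infty]$. As in Toft's paper \cite{T1},
the elements of $M(\omega,\mB)$ are taken from the Gelfand-Shilov distribution
space $\cS'_{1/2}$. The transform is always isometric, so the question is
whether it is surjective.

\medspace

Modulation spaces were introduced by Feichtinger \cite{F}. For the classical
spaces, whose weights are moderate, bijectivity is treated in \cite{FGW,ST},
extending Bargmann's theorem for $L^2$ \cite{B}. The main theorem of \cite{T1}
gives bijectivity for every $\mB$ when $\omega$ belongs to a much larger class
$\mP_Q^0$. Such a weight obeys a local regularity condition, the upper bound
$\omega(z)\lesssim e^{\ep|z|^2}$ for every $\ep>0$, and the lower bound
\begin{equation}\label{low}
\omega(z)\gtrsim e^{-\ep|z|^2}\qquad\text{for every }\ep>0.
\end{equation}

Later Toft described the image of $\cS'_{1/2}$ under $\fV$ \cite{T2}. His
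description shows that \eqref{low} alone is enough, and this is the weakest
sufficient condition that we know of. In the same paper he introduced a space
of Hermite series which $\fV$ maps onto all entire functions. If modulation
spaces are defined inside that space, then bijectivity and completeness hold
for every weight, but the elements need not be Gelfand-Shilov distributions.
Our problem is therefore the same as deciding when the definitions in
\cite{T1} and \cite{T2} give the same spaces.

\medspace

The condition \eqref{low} is far from necessary. It should be imposed on the
\emph{hulls} $\omega_{[p]}$, $0<p<\infty$, given by
$$
\log\omega_{[p]}(z)=\sup_\rho\Big(\int\Big(\log\omega(z+w)-\frac{|w|^2}4\Big)
\rho(w)\,d\lambda(w)-\frac{H(\rho)}p\Big).
$$
The supremum is taken over densities of Jensen measures on $\cc d$, and $H$ is
an entropy (see Definition \ref{hulldef}). Let $\PV$ be the set of weights all
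of whose hulls satisfy \eqref{low}. In Sections \ref{secmap}--\ref{seccons} we
show the following.
\begin{enumerate}
\item For an arbitrary weight, $\fV$ is bijective from
$M(\eabs\cdo^s\omega,\mB)$ to $A(\eabs\cdo^s\omega,\mB)$ for all $s$ and $\mB$
if and only if $\omega\in\PV$. It is enough to take $s=0$ if some
$M(\omega,\mB)$ contains the Hermite functions (Theorem \ref{main}).

\item Bijectivity for one prescribed $\mB$ is equivalent to $\omega\in\PV$ in
two cases, each of which includes all weights in $\mP_Q^0$. In the first,
$\omega$ is regular in a weak sense and $\mB$ is arbitrary (Theorem
\ref{regthm}). In the second,
$e^{-C|z|^2}\lesssim\omega(z)\lesssim e^{\ep|z|^2}$ for some $C$ and all
$\ep>0$, and $\mB$ has finite exponents (Theorem \ref{complthm}).

\item If $e^{-C|z|^2}\lesssim\omega(z)\lesssim e^{c|z|^2}$ with $c<1/4$, then
all $M(\omega,\mB)$ are complete if and only if $\omega\in\PV$ (Theorem
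\ref{complthm}). Both bounds are sharp.

\item For an arbitrary weight, \eqref{low} for $\omega_{[p]}$ is sufficient for
bijectivity when $\mB=L^p$. Up to a polynomial factor in the weight, it is
necessary when $\mB=L^r$ and $1/r=1/p+1/2$ (Theorem \ref{fixedp}). Neither
exponent can be improved (Proposition \ref{sharp}).
\end{enumerate}
Thus we do not obtain an exact criterion when both an arbitrary weight and a
single $\mB$ are prescribed. By (4), the bound \eqref{low} for a single hull
cannot be such a criterion.

\medspace

Our methods come from pluripotential theory. The duality between
plurisubharmonic minorants and Jensen measures is due to Edwards \cite{E}, and
its version for analytic discs to Poletsky \cite{P}. Khabibullin \cite{K}
used Jensen measures to decide, up to small changes of the weight, when a
space of holomorphic functions of one variable with a continuous weight is
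non-trivial. To treat measurable weights we combine this duality with the
variational formula for entropy \cite{DV}. We pass from plurisubharmonic to
entire functions by the Ohsawa-Takegoshi theorem, as in Demailly's
approximation theorem \cite{D}. On compact manifolds, related comparisons of
integral norms and supremum norms are known as Bernstein-Markov properties
(see \cite{BBW}).

In the last section we also make the criterion explicit for homogeneous
Gaussian weights in one dimension.

\section{Preliminaries}

This section fixes the notation, restates the problem in terms of growth of
entire functions, and lists the results that we quote. We write $f\lesssim g$
when $f\le Cg$ for some constant $C$.

\subsection{Weights and mixed quasi-norm spaces}

We identify $(x,\xi)\in\rr{2d}$ with $z=x-i\xi\in\cc d$. Lebesgue measure is
denoted by $\lambda$, and $B_R(z)$ is the open ball with centre $z$ and radius
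$R$. A \emph{weight} is a positive Borel function $\omega$ on $\cc d$ such that
$\omega$ and $1/\omega$ are locally bounded. Throughout,
$$
\Phi(z)=|z|^2/4-\log\omega(z),\qquad
\sigma_s(z)=\eabs z^s=(1+|z|^2)^{s/2},\qquad \kappa=c_d\sigma_{-2d-4},
$$
where $c_d$ is chosen so that $\int\kappa\,d\lambda=1$. Peetre's inequality
gives
\begin{equation}\label{peetre}
\eabs z^{-2d-4}\kappa(w)\lesssim\kappa(w-z)\lesssim\eabs z^{2d+4}\kappa(w).
\end{equation}

The class $\mP_Q$ of \cite{T1} consists of the weights such that
$|\log\omega|\lesssim\sigma_2$ and, for some $c,C>0$,
$$
C^{-1}\omega(z)^2\le\omega(z+w)\omega(z-w)\le C\omega(z)^2,
\qquad |z|\ge2c,\quad |w|\le c/|z|.
$$
The subclass $\mP_Q^0$ is obtained by requiring \eqref{low} for both $\omega$
and $1/\omega$.

A \emph{mixed quasi-norm space} $\mB$ is given by a decomposition
$\rr{2d}=V_1\oplus\dots\oplus V_n$ and exponents $p_j\in(0,\infty]$. Its
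quasi-norm is formed by taking the $L^{p_j}(V_j)$ quasi-norms successively.
The letter $\mB$ always denotes such a space, and $\nu_1(\mB)=\min p_j$,
$\nu_2(\mB)=\max p_j$. For $N$ large enough we have
\begin{alignat}{2}
\int|f|^p\sigma_{-2d-1}\,d\lambda&\lesssim\nm f\mB^p,&\qquad
&p\le\nu_1(\mB),\ p<\infty,\label{emb1}\\
\nm f\mB&\lesssim\nm{f\sigma_N}{L^q},&&q\ge\nu_2(\mB).\label{emb2}
\end{alignat}
Both follow from H\"older's inequality in each $V_j$. For \eqref{emb1}, note
that $\sigma_{-2d-1}$ is dominated by a tensor product of functions in
$L^1(V_j)\cap L^\infty(V_j)$.

\subsection{Modulation spaces and the Bargmann transform}

For $t\ge1/2$, the Gelfand-Shilov space $\cS_t(\rr d)$ consists of the smooth
$f$ with
$\sup|x^\beta\partial^\alpha f|\lesssim h^{|\alpha+\beta|}(\alpha!\beta!)^t$
for some $h>0$. It has the inductive limit topology, and its dual is $\cS_t'$.
Let $\phi(y)=\pi^{-d/4}e^{-|y|^2/2}$. For $f\in\cS'_{1/2}$, the short-time
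Fourier transform and the Bargmann transform are
\begin{align*}
V_\phi f(x,\xi)&=(2\pi)^{-d/2}\int f(y)\phi(y-x)e^{-iy\cdot\xi}\,dy,\\
\fV f(z)&=\pi^{-d/4}\int f(y)e^{-(z\cdot z+|y|^2)/2+\sqrt2\,z\cdot y}\,dy,
\end{align*}
where the integrals stand for dual pairings. The Hermite function $h_\alpha$
is mapped by $\fV$ to $z^\alpha/\sqrt{\alpha!}$, and
$$
|V_\phi f(x,\xi)|=(2\pi)^{-d/2}e^{-|z|^2/4}|\fV f(2^{-1/2}z)|.
$$
We use the definitions of \cite{T1} for every weight. Thus $M(\omega,\mB)$
consists of the $f\in\cS'_{1/2}$, and $A(\omega,\mB)$ of the entire $F$, for
which
$$
\nm{V_\phi f\cdot\omega}\mB\qquad\text{and}\qquad
(2\pi)^{-d/2}\nm{F(2^{-1/2}\cdo)e^{-\Phi}}\mB,
$$
respectively, are finite. With these quasi-norms,
$\fV:M(\omega,\mB)\to A(\omega,\mB)$ is isometric. We call $(\omega,\mB)$ a
\emph{Bargmann pair} if this map is bijective.

\begin{prop}[Toft \cite{T2}]\label{image}
Let $t\ge1/2$. Then $\fV$ is a bijection from $\cS_t'$ onto the set of entire
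$F$ such that $|F(z)|\lesssim e^{|z|^2/2+\ep|z|^{1/t}}$ for every $\ep>0$.
\end{prop}

It is convenient to remove the dilation. Let $\cF(\omega,\mB)$ be the space of
entire $G$ with finite quasi-norm $\nm{Ge^{-\Phi}}\mB$. By \eqref{emb1} and the
mean value inequality for $|G|^p$, convergence in this space implies locally
uniform convergence. By Fatou's lemma it is a quasi-Banach space. Define the
\emph{type} of a function $g$ by
$$
\tau(g)=\limsup_{|z|\to\infty}|z|^{-2}\log|g(z)|,
$$
and let $\cF_0(\omega,\mB)$ consist of the $G\in\cF(\omega,\mB)$ with
$\tau(G)\le1/4$. By Proposition \ref{image}, the map
$f\mapsto(2\pi)^{-d/2}\fV f(2^{-1/2}\cdo)$ is an isometry from $M(\omega,\mB)$
onto $\cF_0(\omega,\mB)$. Hence $(\omega,\mB)$ is a Bargmann pair exactly when
$\cF_0(\omega,\mB)=\cF(\omega,\mB)$. In that case $M(\omega,\mB)$ is complete.

\begin{lemma}\label{BS}
$M(\omega,\mB)$ is complete if and only if for every $\ep>0$ there is a
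constant $C_\ep$ such that
$$
|G(z)|\le C_\ep e^{(1/4+\ep)|z|^2}\nm G{\cF(\omega,\mB)},
\qquad G\in\cF_0(\omega,\mB),\quad z\in\cc d.
$$
\end{lemma}

\begin{proof}
The continuous functionals $G\mapsto e^{-(1/4+\ep)|z|^2}G(z)$ are pointwise
bounded on $\cF_0$. If $\cF_0$ is complete, they are uniformly bounded by the
Banach-Steinhaus theorem. Conversely, the estimates imply that $\cF_0$ is
closed in $\cF$.
\end{proof}

For $0<p<\infty$ we put $E_p=\cF(\kappa^{1/p}\omega,L^p)$. These spaces
increase as $p$ decreases. By \eqref{emb1}, $\cF(\sigma_s\omega,\mB)$ is
continuously embedded in $E_p$ when $p\le\nu_1(\mB)$ and $p|s|\le3$. Therefore
\begin{equation}\label{union}
E(\omega)\equiv\bigcup_{p>0}E_p=\bigcup_{s,\mB}\cF(\sigma_s\omega,\mB).
\end{equation}

\subsection{Plurisubharmonic functions}

Let $\PSH$ be the set of plurisubharmonic functions on $\cc d$, including the
constant $-\infty$. We use the following theorems.
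\begin{enumerate}
\item[(P1)] If $u_j\in\PSH$ are locally uniformly bounded above and
$u_j(0)\ge a>-\infty$, then a subsequence converges almost everywhere to some
$u\in\PSH$ with $u(0)\ge a$ \cite[Theorem 4.1.9]{H1}.

\item[(P2)] If $v\in\PSH$ and $v(0)=0$, then there is a holomorphic $f$ on
$B_1(0)$ with $f(0)=1$ and $\int_{B_1(0)}|f|^2e^{-v}\,d\lambda\le C_d$
\cite{OT}.

\item[(P3)] If $v\in\PSH$, $v\not\equiv-\infty$, and $g$ is a
$\overline\partial$-closed $(0,1)$-form with
$I=\int|g|^2e^{-v}\,d\lambda<\infty$, then $\overline\partial h=g$ has a
solution with $\int|h|^2e^{-v}\sigma_{-4}\,d\lambda\le I$
\cite[Theorem 4.4.2]{H2}.

\item[(P4)] If $\psi$ is upper semicontinuous on $\cc d$, then
$$
z\mapsto\inf_h\frac1{2\pi}\int_0^{2\pi}\psi(h(e^{i\theta}))\,d\theta
$$
belongs to $\PSH$. Here $h$ runs through the maps into $\cc d$ which are
holomorphic near the closed unit disc and satisfy $h(0)=z$ \cite{P}.
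\end{enumerate}

\section{Weight functions and their hulls}

We first introduce the hulls and express them as upper envelopes of
plurisubharmonic functions. We then single out a class of weights with weak
local regularity, and end with examples.

\subsection{Hulls}

A \emph{Jensen density} is a compactly supported probability density $\rho$ on
$\cc d$ such that $u(0)\le\int u\rho\,d\lambda$ for every $u\in\PSH$. Its
\emph{entropy} is
$H(\rho)=\int\rho\log(\rho/\kappa)\,d\lambda\in[0,\infty]$.

\begin{defn}\label{hulldef}
Let $\omega$ be a weight and $0<p<\infty$. The \emph{hull} $\omega_{[p]}$,
with values in $(0,\infty]$, is defined by
$$
\log\omega_{[p]}(z)=\sup_\rho\Big(\int\Big(\log\omega(z+w)-\frac{|w|^2}4\Big)
\rho(w)\,d\lambda(w)-\frac{H(\rho)}p\Big),
$$
where $\rho$ runs through the Jensen densities. The class $\PV$ consists of
the weights $\omega$ such that $\omega_{[p]}$ satisfies \eqref{low} for every
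$p$.
\end{defn}

\begin{prop}\label{dual}
For every weight $\omega$, $0<p<\infty$ and $z\in\cc d$,
$$
\frac{|z|^2}4-\log\omega_{[p]}(z)=
\sup\Big\{\,u(z)\,;\,u\in\PSH,\
\int e^{p(u-\Phi)}\kappa(\cdo-z)\,d\lambda\le1\,\Big\}.
$$
\end{prop}

\begin{proof}
Real linear functions belong to $\PSH$, so every Jensen density has mean zero.
Hence the left-hand side equals
$$
m=\inf_\rho\Big(\int\Phi(z+w)\rho(w)\,d\lambda(w)+H(\rho)/p\Big).
$$
After translating $\Phi$ we may assume that $z=0$.

Let $u$ be as in the supremum with $u(0)>-\infty$, and let $H(\rho)<\infty$.
Then $u\rho$ is integrable, and the concavity of the logarithm gives
$$
\int\big(p(u-\Phi)-\log(\rho/\kappa)\big)\rho\,d\lambda
\le\log\int e^{p(u-\Phi)}\kappa\,d\lambda\le0.
$$
Since $u(0)\le\int u\rho\,d\lambda$, we get $u(0)\le m$.

For the opposite inequality, let $a<m$ be real and let $K$ be a closed ball
centred at the origin. For bounded real Borel functions $g$ on $K$ put
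$$
L(g)=\frac1p\log\int_Ke^{p(g-\Phi)}\kappa\,d\lambda.
$$
We claim that $L(u)\le0$ for some continuous $u\in\PSH$ with $u(0)\ge a$.

Suppose not. In the real space $C(K)$, the open convex set $\{L<0\}$ is then
disjoint from the convex set $W$ of restrictions of continuous $u\in\PSH$ with
$u(0)\ge a$. Hence there are a real measure $\mu\ne0$ on $K$ and a number $b$
such that $\mu(g)\le b\le\mu(u)$ when $L(g)<0$ and $u\in W$. Since $L$ is
increasing, $\mu$ is positive, and we may normalize it to have mass one. The
constant $a$ lies in $W$, so $b\le a$.

If $u\in\PSH$ is continuous, then $a+t(u-u(0))\in W$ for all $t>0$, which gives
$u(0)\le\mu(u)$. By decreasing approximation this holds for all $u\in\PSH$.
Moreover, $L(g-L(g)-\delta)<0$ for $\delta>0$, and thus
\begin{equation}\label{sep}
\mu(g)\le a+L(g),\qquad g\in C(K).
\end{equation}
By bounded approximation almost everywhere with respect to $\mu+\lambda$,
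\eqref{sep} extends to bounded Borel functions. Applying it to large multiples
of characteristic functions of null sets, we find that $\mu=\rho\lambda$ for
a Jensen density $\rho$.

Now take $g=\Phi+p^{-1}\log(\min(\rho/\kappa,n)+1/n)$. Then $L(g)\le1/(pn)$,
and \eqref{sep} yields
$$
\int\Phi\rho\,d\lambda+\frac1p\int\rho\log\min(\rho/\kappa,n)\,d\lambda
\le a+\frac1{pn}.
$$
The second integrand increases with $n$ and is at least $-\kappa$. Letting
$n\to\infty$ we obtain $m\le a$. This contradiction proves the claim.

Let $u_j$ be given by the claim for the ball of radius $j$. By the mean value
inequality for $e^{pu_j}$, the sequence is locally uniformly bounded above.
By (P1) and Fatou's lemma there is $u\in\PSH$ with $u(0)\ge a$ and
$\int e^{p(u-\Phi)}\kappa\,d\lambda\le1$. Since $a<m$ was arbitrary, the result
follows.
\end{proof}

\subsection{Regular weights}

\begin{defn}
The weight $\omega$ is called \emph{regular} if $\Phi(z)/\log|z|\to\infty$ as
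$|z|\to\infty$, and for every $\ep>0$ there is a constant $C_\ep$ such that
\begin{equation}\label{reg}
\Phi(w)\le(1+\ep)\Phi(z)+C_\ep\quad\text{when}\quad
|w-z|\le\delta_\ep(z)\equiv\min(1,e^{-\ep\Phi(z)}).
\end{equation}
\end{defn}

The first condition ensures that the Hermite functions belong to all
$M(\omega,\mB)$. There is no restriction on how fast $\omega$ decays.

\begin{lemma}
If $\omega\in\mP_Q$ and $\Phi(z)/\log|z|\to\infty$, then $\omega$ is regular.
In particular, every weight in $\mP_Q^0$ is regular.
\end{lemma}

\begin{proof}
Let $|z|$ be large and put $D(w)=\Phi(z+w)-\Phi(z)$. The local condition in the
definition of $\mP_Q$, applied at $z+w$, gives $|D(2w)-2D(w)|\le C$ for
$|w|\le c/(2|z|)$. By iteration, $|D(w)|\le2^{-k}|D(2^kw)|+C$ when
$2^k|w|\le c/|z|$. Choose $k$ with $|z|^2\le2^k<2|z|^2$. Since
$|\Phi|\lesssim\sigma_2$, we find that $D(w)$ is uniformly bounded for
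$|w|\le c/(2|z|^3)$. This radius exceeds $\delta_\ep(z)$ for large $|z|$.
\end{proof}

\begin{lemma}\label{point}
Let $\omega$ be regular and $p,\ep>0$. Then
$|G|\lesssim\nm G{E_p}e^{(1+\ep)\Phi}$ for $G\in E_p$.
\end{lemma}

\begin{proof}
The mean value inequality on the ball of radius $\delta_\eta(z)$ about $z$
gives
$$
|G(z)|^p\lesssim\eabs z^{2d+4}e^{(2d\eta+p(1+\eta))\Phi(z)}\nm G{E_p}^p.
$$
Choose $\eta$ small, and use that $\log\eabs z=o(\Phi(z))$.
\end{proof}

\subsection{Examples}

If $\rho$ is the uniform density on the unit ball, then Definition
\ref{hulldef} gives $\omega_{[p]}(z)\gtrsim\inf_{B_1(z)}\omega$. Hence $\PV$
contains every weight which satisfies \eqref{low}, and in particular
$\mP_Q^0$. It is much larger than that.

\begin{example}\label{shell}
Suppose that $\omega\ge m_k>0$ on the shells
$$
\Omega_k=\{\,z\,;\,k\le|z|\le k+\delta_k\,\},\qquad
0<\delta_k\le1,\quad k=1,2,\dots.
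$$
Given $z$, choose $k$ with $|z|+1\le k<|z|+2$. For $k\le R\le k+\delta_k$, the
Poisson kernel of $B_R(0)$ with pole $z$ is bounded by a constant depending
only on $d$. Average the corresponding harmonic measures over $R$ and
translate by $-z$. The result is a Jensen density $\rho\lesssim1/\delta_k$,
supported in $\Omega_k-z$, with
$$
\int|w|^2\rho\,d\lambda\le(k+1)^2-|z|^2\lesssim k,\qquad
H(\rho)\le\log(1/\delta_k)+C\log(2+k).
$$
Consequently,
\begin{equation}\label{shellest}
\omega_{[p]}(z)\ge m_k\delta_k^{1/p}e^{-C_pk}.
\end{equation}
For $\delta_k=e^{-k}$ the union of the shells has finite measure. Every weight
which is at least $1$ on this set belongs to $\PV$, whatever its values are
elsewhere.
\end{example}

\section{Plurisubharmonic estimates and bijectivity of the Bargmann
transform}\label{secmap}

We begin by comparing the hulls with point evaluations in spaces of entire
functions. From this we derive the main theorem, and then its refinement for
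regular weights. From now on $p$ and $r$ are related by
$$
1/r=1/p+1/2,\qquad0<p<\infty.
$$

\subsection{Estimates of point evaluations}

The first lemma is a standard combination of (P2) and (P3).

\begin{lemma}\label{ext}
Let $u\in\PSH$ and $u(z)>-\infty$. Then there is an entire $G$ with
$G(z)=e^{u(z)}$ and $\int|G|^2e^{-2u}\kappa(\cdo-z)\,d\lambda\le C$, where $C$
depends only on $d$.
\end{lemma}

\begin{proof}
We may assume that $z=0$ and $u(0)=0$. Let $f$ be given by (P2) with $v=2u$,
and let $\chi\in C_0^\infty(B_1(0))$ equal $1$ on $B_{1/2}(0)$. By (P3) with
$v=2u+2d\log|\cdo|$ we can solve
$\overline\partial h=f\overline\partial\chi$ with
$$
\int|h(w)|^2e^{-2u(w)}|w|^{-2d}\eabs w^{-4}\,d\lambda(w)\le C.
$$
Near the origin, $h$ is holomorphic, $u$ is bounded above and $|w|^{-2d}$ is
not integrable. Hence $h(0)=0$, and we can take $G=\chi f-h$.
\end{proof}

For $0<q<\infty$, let $K_q(z)$ be the supremum of $|G(z)|$ over all entire $G$
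with $\int|Ge^{-\Phi}|^q\kappa(\cdo-z)\,d\lambda\le1$.

\begin{prop}\label{two}
There is a constant $C$, depending only on $d$, such that every weight
satisfies
$$
K_p(z)\le e^{|z|^2/4}/\omega_{[p]}(z)\le CK_r(z),\qquad z\in\cc d.
$$
\end{prop}

\begin{proof}
The first inequality follows by taking $u=\log|G|$ in Proposition \ref{dual}.
For the second, let $u$ be as in that proposition with $u(z)>-\infty$, and let
$G$ be given by Lemma \ref{ext}. H\"older's inequality for
$Ge^{-\Phi}=(Ge^{-u})e^{u-\Phi}$, with respect to $\kappa(\cdo-z)\lambda$,
shows that $e^{u(z)}\le CK_r(z)$.
\end{proof}

The next lemma is used when the space $\mB$ is prescribed.

\begin{lemma}\label{test}
Let $\cU\subseteq\PSH$. Assume that one of the following conditions holds for
all $u\in\cU$, with constants independent of $u$:
\begin{enumerate}
\item[(A)] $\mB=L^r$ and $\nm{e^{u-\Phi}\sigma_{d+2}}{L^p}\le C_0$;

\item[(B)] $\omega$ is regular and $u\le t\Phi+C_0$, where $0<t<1$;

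\item[(C)] $\omega\lesssim e^{\ep|\cdo|^2}$ for every $\ep>0$,
$q=\max(r,\nu_2(\mB))$ is finite, and
$$
u\le(1/4+\beta)|\cdo|^2+C_0,\qquad
\nm{e^{u-\Phi+\gamma|\cdo|^2}}{L^p}\le C_0,
$$
where $0<\beta q<\gamma r$.
\end{enumerate}
Assume also that either $(\omega,\mB)$ is a Bargmann pair, or $M(\omega,\mB)$
is complete and $\tau(e^u)\le1/4$ for each $u\in\cU$. Then
$\tau(\sup_{u\in\cU}e^u)\le1/4$.
\end{lemma}

\begin{proof}
We may assume that $-\infty\notin\cU$. Put
$\nm Gu=\nm{Ge^{-u}\sigma_{-d-2}}{L^2}$. For entire $G$ and $0<\delta\le1$, the
mean value inequality gives
\begin{equation}\label{mv}
|G(w)|\lesssim\delta^{-d}\eabs w^{d+2}
\exp\big(\sup_{B_\delta(w)}u\big)\nm Gu.
\end{equation}
We show that $\nm G{\cF(\omega,\mB)}\lesssim1$ when $\nm Gu\le1$, uniformly in
$u\in\cU$. Write $g=|G|e^{-\Phi}$.

In case (A) this is H\"older's inequality. In case (B) we take
$\delta=\delta_\ep(w)$ in \eqref{mv} and get
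$g\lesssim\sigma_{d+2}e^{-(1-t-t\ep-d\ep)\Phi}$. For small $\ep$ the right-hand
side decreases rapidly, and \eqref{emb2} applies.

In case (C), choose $\beta_1>\beta$ with $\beta_1q<\gamma r$. By \eqref{mv} with
$\delta=1$ we have $g\lesssim e^{\beta_1|\cdo|^2}$, and H\"older's inequality
gives $\nm{ge^{\gamma|\cdo|^2}\sigma_{-d-2}}{L^r}\le C_0$. Hence, for every
$N$,
$$
\int(g\sigma_N)^q\,d\lambda
\lesssim\int g^re^{(q-r)\beta_1|\cdo|^2}\sigma_{Nq}\,d\lambda
\lesssim\int\big(ge^{\gamma|\cdo|^2}\sigma_{-d-2}\big)^r\,d\lambda\lesssim1,
$$
and \eqref{emb2} applies again.

Now let $u\in\cU$ and $u(z)>-\infty$. By Lemma \ref{ext} and \eqref{peetre}
there is an entire $G$ with $G(z)=e^{u(z)}$ and $\nm Gu\lesssim\eabs z^{d+2}$.
Thus $\nm G{\cF(\omega,\mB)}\lesssim\eabs z^{d+2}$. Furthermore
$G\in\cF_0(\omega,\mB)$. This is automatic for a Bargmann pair, and follows
from \eqref{mv} if $\tau(e^u)\le1/4$. Lemma \ref{BS} now gives
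$e^{u(z)}\le C_\ep\eabs z^{d+2}e^{(1/4+\ep)|z|^2}$, with $C_\ep$ independent of
$u$ and $z$.
\end{proof}

\subsection{Bijectivity for arbitrary weights}

Our main result is the following.

\begin{thm}\label{main}
Let $\omega$ be any weight on $\cc d$. Then the following conditions are
equivalent:
\begin{enumerate}
\item $\fV$ is isometric and bijective from $M(\sigma_s\omega,\mB)$ to
$A(\sigma_s\omega,\mB)$ for every $s\in\mathbf R$ and every mixed quasi-norm
space $\mB$;

\item $\omega\in\PV$.
\end{enumerate}
If $M(\omega,\mB_0)$ contains all Hermite functions for some $\mB_0$, then
these conditions are also equivalent to:
\begin{enumerate}
\item[(3)] $\fV$ is isometric and bijective from $M(\omega,\mB)$ to
$A(\omega,\mB)$ for every mixed quasi-norm space $\mB$.
\end{enumerate}
\end{thm}

It rests on a statement for a fixed exponent.

\begin{thm}\label{fixedp}
Let $\omega$ be any weight, $0<p<\infty$ and $1/r=1/p+1/2$.
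\begin{enumerate}
\item If $\omega_{[p]}$ satisfies \eqref{low}, then $(\kappa^{1/p}\omega,L^p)$
is a Bargmann pair, and so is $(\omega,\mB)$ whenever $\nu_1(\mB)\ge p$.

\item If $(\kappa^{1/r}\omega,L^r)$ is a Bargmann pair, then $\omega_{[p]}$
satisfies \eqref{low}.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $G\in E_p$. By \eqref{peetre} and Proposition \ref{two},
$$
|G(z)|\lesssim\eabs z^{(2d+4)/p}K_p(z)
\le\eabs z^{(2d+4)/p}e^{|z|^2/4}/\omega_{[p]}(z).
$$
Hence $\tau(G)\le1/4$. Both assertions follow, since
$\cF(\omega,\mB)\subseteq E_p$.

(2) Lemma \ref{BS} and \eqref{peetre} give
$K_r(z)\lesssim e^{(1/4+\ep)|z|^2}$ for every $\ep>0$. The assertion follows
from Proposition \ref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{union}, condition (1) holds exactly when $(\kappa^{1/q}\omega,L^q)$
is a Bargmann pair for all small $q>0$. Theorem \ref{fixedp} shows that this is
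equivalent to (2). For later use we record the equivalence in the form
\begin{equation}\label{crit}
\omega\in\PV\quad\Longleftrightarrow\quad
\tau(G)\le1/4\ \text{ for every }G\in E(\omega).
\end{equation}

Clearly (1) implies (3). Assume (3), and that $M(\omega,\mB_0)$ contains the
Hermite functions. Then $\sigma_Ne^{-\Phi}\in\mB_0$ for every $N$. Let
$G\in E(\omega)$, and choose $p\le\nu_1(\mB_0)$ with $G\in E_p$. By
\eqref{emb1}, $\sigma_Ne^{-\Phi}\in L^p$ for every $N$. For $0<t<1$ and
$u=t\log|G|$ we have, with a suitable $N$,
$$
e^{u-\Phi}\sigma_{d+2}\lesssim
\big(|G|e^{-\Phi}\kappa^{1/p}\big)^t\big(\sigma_Ne^{-\Phi}\big)^{1-t}\in L^p.
$$
Lemma \ref{test} (A) with $\cU=\{u\}$ gives $t\tau(G)\le1/4$. Letting $t\to1$
and using \eqref{crit}, we obtain (2).
\end{proof}

\begin{rem}
The factors $\sigma_s$ cannot be omitted in general. Let $d=1$ and
$\Phi(z)=\re z^2-\log\eabs z$. If $G\in\cF(\omega,\mB)$, then the mean value
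inequality gives $|G(z)e^{-z^2}|\lesssim\eabs z^{-1}$, so $G=0$. Hence (3)
holds trivially. But (1) fails, since
$e^{z^2}\in\cF(\sigma_{-1}\omega,L^\infty)$.
\end{rem}

\begin{rem}
Only polynomial factors are lost in the proof that (1) and (2) are equivalent.
By Proposition \ref{image}, the same proof applies with $\ep|z|^{1/t}$ in place
of $\ep|z|^2$, for any $t\ge1/2$. Thus $\fV$ maps
$M(\sigma_s\omega,\mB)\cap\cS_t'$ onto $A(\sigma_s\omega,\mB)$ for all $s$ and
$\mB$ if and only if $\omega_{[p]}(z)\gtrsim e^{-\ep|z|^{1/t}}$ for all
$p,\ep>0$.
\end{rem}

\subsection{Bijectivity for regular weights}

For regular weights a single $\mB$ decides the question, and the entropy can
be dropped. Define $\omega_\circ$ by
$$
\log\omega_\circ(z)=\sup\Big(\frac1{2\pi}\int_0^{2\pi}
\log\omega\Big(z+\sum_{k=1}^na_ke^{ik\theta}\Big)\,d\theta
-\frac14\sum_{k=1}^n|a_k|^2\Big),
$$
where the supremum is taken over all $n\ge1$ and $a_1,\dots,a_n\in\cc d$.

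\begin{thm}\label{regthm}
Let $\omega$ be regular, and let $\mB$ be any mixed quasi-norm space. Then the
following conditions are equivalent:
\begin{enumerate}
\item $\fV$ is bijective from $M(\omega,\mB)$ to $A(\omega,\mB)$;
\item $\omega\in\PV$;
\item $\omega_\circ$ satisfies \eqref{low}.
\end{enumerate}
\end{thm}

\begin{proof}
By Parseval's formula,
$$
\Psi(z)\equiv\frac{|z|^2}4-\log\omega_\circ(z)
=\inf_h\frac1{2\pi}\int_0^{2\pi}\Phi(h(e^{i\theta}))\,d\theta,
$$
where $h:\mathbf C\to\cc d$ runs through the polynomial maps with $h(0)=z$.
Theorem \ref{main} shows that (2) implies (1).

Assume (3) and let $G\in E(\omega)$. By Lemma \ref{point},
$\log|G|\le(1+\ep)\Phi+C_\ep$. Since $\log|G\circ h|$ is subharmonic, it
follows that $\log|G|\le(1+\ep)\Psi+C_\ep$. Hence $\tau(G)\le1/4$, and (2)
follows from \eqref{crit}.

Finally assume (1). Let $\Phi^*$ be the least upper semicontinuous majorant of
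$\Phi$, and let $v\in\PSH$ be the function in (P4) for $\psi=\Phi^*$. Constant
discs and \eqref{reg} give $v\le\Phi^*\le(1+\ep)\Phi+C_\ep$ for every $\ep>0$.
Thus Lemma \ref{test} (B) applies to $\{tv\}$ for each $0<t<1$, and we get
$\tau(e^v)\le1/4$.

The infimum in (P4) is unchanged if only polynomial maps are allowed. This
follows by approximating $h$ with its Taylor polynomials, and using upper
semicontinuity and Fatou's lemma. Hence $\Psi\le v$, which gives (3).
\end{proof}

\section{Completeness of modulation spaces}

In \cite{T1}, bijectivity is used to prove that $M(\omega,\mB)$ is a
quasi-Banach space. Here we show that the implication can be reversed when
\begin{equation}\label{gauss}
e^{-C|z|^2}\lesssim\omega(z)\lesssim e^{c|z|^2}
\end{equation}
for some $C>0$ and $c<1/4$. At the same time we obtain a criterion for a single
$\mB$ which requires no regularity.

\begin{thm}\label{complthm}
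Let $\omega$ be a weight which satisfies \eqref{gauss} for some $C>0$ and
$c<1/4$.
\begin{enumerate}
\item $M(\omega,\mB)$ is complete for every $\mB$ if and only if
$\omega\in\PV$.

\item Fix $\mB$. Assume either that $\omega$ is regular, or that
$\nu_2(\mB)<\infty$ and \eqref{gauss} holds for every $c>0$. Then the following
conditions are equivalent:
\begin{enumerate}
\item $M(\omega,\mB)$ is complete;
\item $\fV$ is bijective from $M(\omega,\mB)$ to $A(\omega,\mB)$;
\item $\omega\in\PV$;
\item $\omega_{[p]}$ satisfies \eqref{low} for some $p$.
\end{enumerate}
\end{enumerate}
\end{thm}

The proof needs test functions of small type. Since no density theorem for
polynomials is available for these weights, we average the logarithms of
Taylor polynomials of widely separated degrees.

\begin{lemma}\label{trunc}
Let $G$ be entire with $\tau(G)<\infty$, and let $\eta>0$. Then there are a
constant $C$ and functions $v_z\in\PSH$, $z\in\cc d$, each of at most
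logarithmic growth, such that $v_z(z)\ge\log|G(z)|$ and
$$
v_z(w)\le\log(1+|G(w)|)+\eta|w|^2+C,\qquad z,w\in\cc d.
$$
\end{lemma}

\begin{proof}
Choose $A,b>0$ with $|G(w)|\le Ae^{b|w|^2}$. Let $P_k$ be the homogeneous part
of $G$ of degree $k$, and put $G_n=\sum_{k<n}P_k$. Cauchy's inequality gives
$|P_k(w)|\le A\theta^{-k}e^{b\theta^2|w|^2}$ for every $\theta>0$. With
$\theta=2$ we get
\begin{equation}\label{tay}
|G_n(w)|\le2Ae^{4b|w|^2},\qquad|G(w)-G_n(w)|\le2^{1-n}Ae^{4b|w|^2}.
\end{equation}
With $\theta\le1/2$ such that $b\theta^2\le\eta/4$ we get
$|G_n(w)|\le A\theta^{-n}e^{\eta|w|^2/4}$. We use \eqref{tay} for small $w$ and
the last estimate for large $w$. It follows that there is an integer $L\ge2$,
independent of $n$, such that
\begin{equation}\label{good}
1+|G_n(w)|\le(1+2A)(1+|G(w)|)e^{\eta|w|^2/2}
\quad\text{when }|w|^2\notin(n/L,Ln).
\end{equation}

Fix an integer $m\ge8b/\eta$. Given $z$, choose $n_0\ge1$ such that
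$|G(z)-G_n(z)|\le1$ for $n\ge n_0$. Put $n_j=L^{2j}n_0$ and
$$
v_z=\frac1m\sum_{j=1}^m\log(1+|G_{n_j}|).
$$
This function is plurisubharmonic, has at most logarithmic growth, and
satisfies $v_z(z)\ge\log|G(z)|$. The intervals $(n_j/L,Ln_j)$ are disjoint.
Hence, for each $w$, \eqref{good} applies to all terms except at most one,
which we estimate by \eqref{tay}. This gives
$$
v_z(w)\le\log(1+2A)+\log(1+|G(w)|)+(\eta/2+4b/m)|w|^2,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complthm}]
If $\omega\in\PV$, then Theorem \ref{main} shows that every $(\omega,\mB)$ is a
Bargmann pair, so every $M(\omega,\mB)$ is complete.

Assume that $\omega\notin\PV$. By \eqref{crit} there are $p$ and $G\in E_p$
with $\tau(G)=1/4+T$, where $T>0$. The lower bound in \eqref{gauss} and the
mean value inequality show that $T<\infty$. The upper bound gives
$\Phi\ge c_1|\cdo|^2-C$, where $c_1=1/4-c>0$. Put $g=(1+|G|)e^{-\Phi}$. Then
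$g\kappa^{1/p}\in L^p$, and since $g^t\le1+g$,
\begin{equation}\label{gt}
g^te^{-\ep|\cdo|^2}\in L^p,\qquad0<t<1,\quad\ep>0.
\end{equation}
Let $v_z$ be as in Lemma \ref{trunc}, with $\eta$ to be chosen. We prove
incompleteness in three cases.

\emph{The case $\mB=L^r$.} Choose $0<t<1$ with $t\tau(G)>1/4$, and put
$u_z=tv_z$. Then $\tau(e^{u_z})\le0$ for each $z$, while
$\sup_ze^{u_z}\ge|G|^t$ has type larger than $1/4$. Moreover,
$$
u_z-\Phi\le t\log g+\big(\eta-(1-t)c_1\big)|\cdo|^2+C.
$$
If $\eta<(1-t)c_1$, then \eqref{gt} shows that $\{u_z\}$ satisfies (A) in Lemma
\ref{test}. Hence $M(\omega,L^r)$ is not complete. This proves (1).

\emph{The case of regular $\omega$.} We use the same $u_z$. By Lemma
\ref{point}, $u_z\le t(1+\ep+\eta/c_1)\Phi+C$. For small $\ep$ and $\eta$ this
is condition (B). Hence no $M(\omega,\mB)$ is complete.

\emph{The case where $\nu_2(\mB)<\infty$ and \eqref{gauss} holds for every
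$c>0$.} Let $q=\max(r,\nu_2(\mB))$. Choose $\eta>0$ with
$3\eta q<(T-3\eta)r$, and then $t\in(0,1)$ so small that
$$
b\equiv(1-t)/4-t(T-\eta)>0.
$$
Put $u_z=tv_z+b|\cdo|^2\in\PSH$. Then $\tau(e^{u_z})\le b<1/4$ for each $z$,
whereas
$$
\tau(\sup_ze^{u_z})\ge t\tau(G)+b=1/4+t\eta.
$$
By Lemma \ref{trunc} we have, uniformly in $z$,
\begin{align*}
u_z&\le(1/4+3t\eta)|\cdo|^2+C,\\
u_z-\Phi&\le t\log g+(1-t)\log\omega-t(T-2\eta)|\cdo|^2+C.
\end{align*}
In view of \eqref{gt}, condition (C) holds with $\beta=3t\eta$ and
$\gamma=t(T-3\eta)$. Hence $M(\omega,\mB)$ is not complete.

We have proved that (a), (b) and (c) are equivalent, and (c) clearly implies
(d). If (d) holds, then $(\omega,L^p)$ is a Bargmann pair by Theorem
\ref{fixedp}. This pair also satisfies the hypothesis in (2), so (c) follows.
\end{proof}

\section{Some consequences and counterexamples}\label{seccons}

We first evaluate the criterion for a family of Gaussian weights. Then we show
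that the exponents in Theorem \ref{fixedp} and the bounds in Theorem
\ref{complthm} are sharp.

\subsection{Homogeneous weights}

\begin{prop}
Let $d=1$ and $\omega(z)=e^{|z|^2g(\arg z)}$, where $g<1/4$ is continuous and
$2\pi$-periodic. For any $\mB$, the following conditions are equivalent:
\begin{enumerate}
\item $\fV$ is bijective from $M(\omega,\mB)$ to $A(\omega,\mB)$;
\item $M(\omega,\mB)$ is complete;
\item for every $\theta_0$ there is a $\theta$ with $|\theta-\theta_0|<\pi/4$
and $g(\theta)\ge\frac12\sin^2(\theta-\theta_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
The weight is regular and satisfies \eqref{gauss}, so (1) and (2) are both
equivalent to $\omega\in\PV$. Put $h=1/4-g>0$. Then $\Phi(z)=|z|^2h(\arg z)$,
and the inequality in (3) reads $h(\theta)\le\frac14\cos2(\theta-\theta_0)$.

Suppose that (3) fails at $\theta_0$. By compactness there are $b>1/4$ and
$0<t<1$ such that $b\cos2(\theta-\theta_0)\le th(\theta)$ for
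$|\theta-\theta_0|\le\pi/4$. Let $u(z)=b\re(e^{-2i\theta_0}z^2)$ in this
sector, and $u=0$ elsewhere. Then $u$ is subharmonic, $u\le t\Phi$ and
$\tau(e^u)=b$. By Lemma \ref{test} (B), (1) fails.

Conversely, if $\omega\notin\PV$, then some $G\in E(\omega)$ has type $T>1/4$.
By Lemma \ref{point}, $T$ is finite, and the indicator
$k(\theta)=\limsup_{R\to\infty}R^{-2}\log|G(Re^{i\theta})|$ is at most
$h(\theta)$. The indicator attains the value $T$ at some $\theta_0$, and
trigonometric convexity gives $k(\theta)\ge T\cos2(\theta-\theta_0)$ for
$|\theta-\theta_0|<\pi/4$ \cite[Chapter I]{L}. Hence (3) fails at $\theta_0$.
\end{proof}

For these weights \eqref{low} means that $g\ge0$ everywhere. In contrast, (3)
holds as soon as $g\ge\frac12\sin^2(\pi/m)$ in $m\ge5$ equally spaced
directions, however negative $g$ is in between.

\subsection{Sharpness of the exponents}

\begin{prop}\label{sharp}
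Let $0<p<\infty$ and $0<q\le\infty$.
\begin{enumerate}
\item If $q<p$, then there is a weight such that $\omega_{[p]}$ satisfies
\eqref{low}, but $(\omega,L^q)$ is not a Bargmann pair.

\item If $d=1$ and $1/q<1/p+1/2$, then there is a weight such that
$(\sigma_s\omega,L^q)$ is a Bargmann pair for every $s$, but $\omega_{[p]}$
does not satisfy \eqref{low}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In Example \ref{shell} take $\delta_k=e^{-k^2}$. Let $\omega=e^{k^2/p}$ on
$\Omega_k$, and $\omega(z)=e^{-|z|^2}$ elsewhere. By \eqref{shellest},
$\omega_{[p]}$ satisfies \eqref{low}. But $e^{bz_1^2}\in\cF(\omega,L^q)$ when
$0<b-1/4<\min(1,1/q-1/p)$.

(2) Let $\Lambda=\sqrt{\pi/2}\,(\mathbf Z+i\mathbf Z)$, and let $S$ be its
Weierstrass sigma function. Then $|S(z)|e^{-|z|^2}$ is $\Lambda$-periodic
\cite[Chapter 1]{Z}. Hence $|S(z)|$ is comparable to
$\operatorname{dist}(z,\Lambda)e^{|z|^2}$, and $|S'(\zeta)|=e^{|\zeta|^2}$ for
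$\zeta\in\Lambda$. Choose $1/4<t<t_1<1$ with $1/q-1/p<t/2$, and then $a>0$ so
large that
$$
\beta\equiv t-1/4+2a(1/q-1/p-t/2)<0.
$$
Let $D_\zeta$ be the disc with centre $\zeta\in\Lambda$ and radius
$e^{-a|\zeta|^2}/4$. We define $\omega$ by letting
$\Phi=(1/4-2a/q)|\zeta|^2$ on $D_\zeta$, and $\Phi(z)=t_1|z|^2$ elsewhere.

For $u=t\log|S|$ we have
$\nm{e^{u-\Phi}}{L^p(D_\zeta)}\lesssim e^{\beta|\zeta|^2}$, and outside the
discs $e^{u-\Phi}\lesssim e^{-(t_1-t)|\cdo|^2}$. Thus $e^{u-\Phi}\in L^p$.
Since $\kappa$ is bounded, Proposition \ref{dual} gives
$e^{u(z)}\lesssim e^{|z|^2/4}/\omega_{[p]}(z)$. As $\tau(e^u)=t>1/4$,
\eqref{low} fails for $\omega_{[p]}$.

Now let $G\in\cF(\sigma_s\omega,L^q)$ and $1/4<b<1$. The mean value inequality
on $D_\zeta$ gives $|G(\zeta)|\lesssim e^{b|\zeta|^2}$. Applying it on discs of
radius $1/4$ about the points at distance at least $1/2$ from $\Lambda$, and
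using the maximum principle for the other points, we get $\tau(G)\le t_1$.

We conclude by Lagrange interpolation, as in \cite{SW}. If $F$ is entire and
$\tau(F)<1$, then the residue theorem on large squares running midway between
lattice points gives
$$
F(z)=\sum_{\zeta\in\Lambda}\frac{F(\zeta)S(z)}{S'(\zeta)(z-\zeta)},
\qquad z\notin\Lambda.
$$
For fixed $z$ we apply this to $F(w)=G(w)e^{2(1-b)\overline z(w-z)}$ and obtain
$$
|G(z)|\lesssim e^{b|z|^2}\sum_{\zeta\in\Lambda}e^{-(1-b)|\zeta-z|^2}
\lesssim e^{b|z|^2}.
$$
Since $b>1/4$ was arbitrary, $\tau(G)\le1/4$.
\end{proof}

\subsection{Sharpness of the conditions for completeness}

The weight in the proof of Proposition \ref{sharp} (1) satisfies \eqref{gauss}
with $c=1/p$. It forms a Bargmann pair with $L^p$, but does not belong to
$\PV$. Hence ``every $c>0$'' in Theorem \ref{complthm} (2) cannot be replaced
by any fixed $c>0$.

If we instead put $\omega=1$ on the same shells, then $(\omega,L^\infty)$ is a
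Bargmann pair by the maximum principle, while $(\omega,L^q)$ is not for
$q<\infty$. Hence the condition $\nu_2(\mB)<\infty$ cannot be omitted. The next
example concerns the two bounds in \eqref{gauss}.

\begin{example}
Let $d=1$, $\gamma\ge2$ and $\alpha=\pi/(2\gamma)$. Let $v(z)=\re z^\gamma$ in
the sector $\Gamma=\{|\arg z|\le\alpha\}$, and $v=0$ elsewhere. Then $v$ is
subharmonic, and
$$
\Phi(z)=v(z)+\tfrac14\cos(2\alpha)|z|^2+|z|
$$
defines a regular weight. By Lemma \ref{test} (B), applied to $v/2$, no
$(\omega,\mB)$ is a Bargmann pair.

Nevertheless every $M(\omega,\mB)$ is complete. Indeed, let $G$ lie in the unit
ball of $\cF_0(\omega,\mB)$. Lemma \ref{point} gives
$|G|\le C_\ep e^{(1+\ep)\Phi}$. The function
$$
F(z)=G(z)e^{-(1+\ep)(z^2/4+2z)}
$$
is therefore bounded by $C_\ep$ on $\partial\Gamma$. It is bounded on the
positive axis, since $\tau(G)\le1/4$. The Phragm\'en-Lindel\"of principle, used
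first in the two halves of $\Gamma$ and then in $\Gamma$, gives
$|F|\le C_\ep$ in $\Gamma$. Thus $|G(z)|\le C_\ep e^{(1+\ep)(|z|^2/4+2|z|)}$
everywhere, and Lemma \ref{BS} applies.

The case $\gamma=2$ shows that $c=1/4$ is not allowed in Theorem
\ref{complthm}. The case $\gamma>2$ shows that the lower bound in \eqref{gauss}
cannot be replaced by $e^{-C|z|^\gamma}$.
\end{example}

\begin{rem}
We have not used the duality theorem in \cite{T1}, and it has no counterpart
for $\PV$. In fact, it already fails for $d=1$ and $\omega(z)=e^{|z|^\gamma}$,
$1<\gamma<2$, a weight that it admits. Write $\nm\cdo\omega$ for the norm in
$M(\omega,L^2)$. The Hermite functions form an orthogonal basis of this space,
so $(\cdo,h_n)_{L^2}$ has norm $1/\nm{h_n}\omega$ on it.

Under the probability density $|V_\phi h_n|^2$, the variable $|z|^2/2$ has the
Gamma distribution with parameter $n+1$. By the central limit theorem, the
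sets $|z|\le\sqrt{2n}$ and $|z|\ge\sqrt{2n}+1$ both have mass bounded away from
zero. Hence $\nm{h_n}\omega\nm{h_n}{1/\omega}\to\infty$, and the $L^2$ form
does not identify the dual of $M(\omega,L^2)$ with $M(1/\omega,L^2)$.
\end{rem}

\end{document}
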